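\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\gH}{\operatorname{H}}
\newcommand{\gC}{\operatorname{C}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\innt}{\operatorname{int}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}
\parindent0mm
\parskip4pt

\title[The cohomology of toric sheaves]
{A short proof of the polyhedral formula for the cohomology of toric sheaves}
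\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf MSC 2020:} 14F06, 14M25, 55N30
\hfill\newline
\indent{\bf Key words:} \v Cech complex, constructible sheaves, polytopes,
reflexive sheaves, toric varieties, Weil decorations}

\begin{abstract}
Altmann, Hochenegger and Witt showed that each graded piece of the cohomology
of an equivariant reflexive sheaf on a smooth projective toric variety is the
cohomology of a constructible sheaf on a polytope. We give a short proof that
uses only textbook results. It rests on an elementary acyclicity criterion for
subsheaves of constant sheaves, applied once on the polytope and once on the
fan. The argument extends to singular projective toric varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Intro}
We work over an algebraically closed field $\kk$ of any characteristic. Let
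$X$ be a smooth projective toric variety with torus $T$, character lattice $M$
and fan $\Sigma$. The nef invariant divisors on $X$ correspond to the set
$\Pol^+(\Sigma)$ of those lattice polytopes in $M_\R$ whose normal fan is
coarser than or equal to $\Sigma$. For two such polytopes one has
\[
\gH^\ell\big(X,\CO_X(\nabla-\Delta)\big)_0\cong
\widetilde{\gH}{}^{\ell-1}(\Delta\setminus\nabla;\kk),
\]
see~\cite{ABKW} and~\cite{AP}; the subscript indicates the degree in $M$. This
note is about the version of this formula in higher rank, which is due to
Altmann, Hochenegger and Witt~\cite{AHW}.

\subsection{The cohomology of toric sheaves}
Let $\CE$ be a \emph{toric sheaf}, by which we mean a coherent, reflexive and
$T$-linearised sheaf on $X$. Then $\CE|_T=E\otimes\CO_T$ for the finite
dimensional vector space $E=\Gamma(T,\CE)_0$. For $0\neq e\in E$, the rational
functions $f$ such that $fe$ is a local section of $\CE$ form the sheaf
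$\CO_X(\CD(e))$ of an invariant divisor $\CD(e)$. The map $\CD$ is the
\emph{Weil decoration} of $\CE$.

Let $\Delta\in\Pol^+(\Sigma)$ have divisor $D_\Delta$. The twist $\CE(\Delta)$
is \emph{amply decorated} if all the divisors
\[
\CD^+(e):=\CD(e)+D_\Delta,\qquad e\neq0,
\]
are ample. We write $\nabla(e)\subseteq M_\R$ for the polytope of $\CD^+(e)$
and put $\nabla(0):=M_\R$. These polytopes cut out a subsheaf $\CF(\CE)$ of
the constant sheaf $\underline E$ on $\Delta$, with sections
\[
\CF(\CE)(U)=\{e\in E\mid U\subseteq\nabla(e)\}
\]
over every nonempty connected open set $U\subseteq\Delta$.

\begin{theorem}[{\cite[Theorems 1.5 and 6.1]{AHW}}]
\label{thm:Main}
Let $\CE$ be a toric sheaf on $X$, and let $\Delta\in\Pol^+(\Sigma)$ be such
that $\CE(\Delta)$ is amply decorated. Then for all $\ell\geq0$,
\[
\gH^\ell(X,\CE)_0\cong\gH^\ell\big(\Delta,\CF(\CE)\big).
\]
\end{theorem}

The polytope $\Delta$ need not be ample or even full-dimensional. The other
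degrees are obtained by translating it, see Remark~\ref{rem:Degree}.

\subsection{Outline of the proof}
Our main tool is Lemma~\ref{lem:Lines}. On any topological space, a subsheaf
of $\underline E$ with finitely many distinct stalks is acyclic as soon as its
intersections with all lines of $E$ are acyclic.

We apply it in both variables to a family of subspaces
$F(\sigma,u)\subseteq E$, where $\sigma\in\Sigma$ and $u\in\Delta$. For fixed
$\sigma$ we get a sheaf $\CF_\sigma$ on $\Delta$, and the hypothesis of the
lemma holds because a certain set is star-shaped. For fixed $u$ we get a sheaf
$\CF^u$ on $\Sigma$, and the hypothesis holds by Serre vanishing. It follows
that the ordinary \v Cech complex of the $\CF_\sigma$ is an acyclic resolution
of $\CF(\CE)$. Its global sections form the \v Cech complex of $\CE$ in
degree~$0$.

\subsection{Relation to earlier work}
The sheaves $\CF_\sigma$ come from~\cite{AHW}, and so does the plan of proving
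first their acyclicity and then a stalkwise exactness statement. Our
Propositions~\ref{prop:Polytope} and~\ref{prop:Fan} correspond to
\cite[Propositions 6.7 and 7.5]{AHW}. The star-shaped sets and the comparison
of \v Cech complexes go back to Altmann and Ploog~\cite[Section 3]{AP}.
\v Cech complexes of translated dual cones also underlie the
coherent-constructible correspondence~\cite{FLTZ}.

The simplification lies in the proofs of the two steps. In~\cite{AHW}, the
first step needs a resolution of $\CE$ indexed by chains of strata of $E$, and
exactness of the functor $\CE\mapsto\CF_\sigma$. The second needs a separate
treatment of the boundary of $\Delta$, contractibility of the part of a
polytope visible from a point, and a triple complex indexed by sets of strata.
The steps are joined by means of Klyachko's complex and derived functors of
sheaves on $\Sigma$ with values in sheaves on $\Delta$. None of this is used
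here. Lemma~\ref{lem:Lines} replaces both complexes of strata, and the
openness of the ample cone deals with all points of $\Delta$ at once.

The closest relative of Lemma~\ref{lem:Lines} that we know is
\cite[Theorem 1.2]{AHW2}, by which $\CE$ is acyclic if all the
$\CO_X(\CD(e))$ are. That result is deduced from the resolution just
mentioned. Tipler~\cite{Tipler} has recently used a different reduction to
rank one, on the coherent side, to extend Klyachko's description of cohomology
to coherent equivariant sheaves. We do not rely on any result of these papers,
not even on the formula for line bundles.

\section{Toric sheaves and Weil decorations}
\label{sec:WD}
This section fixes notation; see~\cite{CLS} for background on toric varieties.

\subsection{Divisors and polytopes}
We write $\Sigma(1)$ and $\sigma(1)$ for the sets of primitive ray generators
of $\Sigma$ and of a cone $\sigma\in\Sigma$. The invariant prime divisor
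$D_\rho$ meets the affine chart $U_\sigma$ exactly if $\rho\in\sigma(1)$. For
$u\in M_\R$ and $\Delta\in\Pol^+(\Sigma)$ we have the divisors
\[
\ddiv(u)=\sum_{\rho\in\Sigma(1)}\langle u,\rho\rangle D_\rho
\qquad\text{and}\qquad
D_\Delta=-\sum_{\rho\in\Sigma(1)}\min\langle\Delta,\rho\rangle D_\rho.
\]
The first is a real combination of principal divisors and so has degree $0$ on
every curve. As $\Sigma$ refines the normal fan of $\Delta$, there is for each
$\sigma\in\Sigma$ a vertex $v_\sigma$ of $\Delta$ with
\begin{equation}
\label{eq:Vertex}
\langle v_\sigma,\rho\rangle=\min\langle\Delta,\rho\rangle
\quad\text{for all }\rho\in\sigma(1).
\end{equation}
We shall use two facts about ample divisors. By the toric Kleiman criterion
\cite[Theorem 6.3.13]{CLS}, a Cartier divisor $B$ is ample if and only if it
has positive degree on each of the finitely many invariant irreducible curves.
In that case $\gH^\ell(X,\CO_X(tB))=0$ for $\ell\geq1$ and $t\gg0$ by Serre
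vanishing \cite[III.5.3]{Hartshorne}.

\subsection{Weil decorations}
At the generic point of $D_\rho$, the sheaf $\CE$ is a free module over a
discrete valuation ring. Hence every $e\in E$, viewed as a rational section,
has an order of vanishing $d_\rho(e)$ along $D_\rho$, with $d_\rho(0)=\infty$.
The sets
\[
E^i_\rho:=\{e\in E\mid d_\rho(e)\geq i\},\qquad i\in\Z,
\]
form a descending chain of subspaces, the filtration of
Klyachko~\cite{Klyachko}. It has only finitely many distinct members since
$\dim E<\infty$.

On a normal variety, a rational section of a reflexive sheaf is regular on an
open set if it has no pole along any prime divisor meeting that set
\cite[Proposition 1.6]{Reflexive}. Therefore
$\CD(e)=\sum_\rho d_\rho(e)D_\rho$ and
\begin{equation}
\label{eq:Sections}
\Gamma(U_\sigma,\CE)_0=
\{e\in E\mid d_\rho(e)\geq0\text{ for all }\rho\in\sigma(1)\}.
\end{equation}
By the definition of the polytope of a divisor, $\nabla(e)$ is the
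intersection of the half-spaces
\begin{equation}
\label{eq:HalfSpace}
\nabla_\rho(e):=\{u\in M_\R\mid
\langle u,\rho\rangle\geq\min\langle\Delta,\rho\rangle-d_\rho(e)\},
\qquad\rho\in\Sigma(1),
\end{equation}
where $\nabla_\rho(0)=M_\R$. For $S\subseteq M_\R$ let $\innt_\Delta S$ be the
interior of $S\cap\Delta$ in the topological space $\Delta$. Interiors commute
with finite intersections, so the stalk of $\CF(\CE)$ at $u\in\Delta$ is
\begin{equation}
\label{eq:Stalk}
\CF(\CE)_u=\{e\in E\mid u\in\innt_\Delta\nabla_\rho(e)
\text{ for all }\rho\in\Sigma(1)\}.
\end{equation}

\section{Subsheaves of constant sheaves}
\label{sec:Const}
A sheaf is called \emph{acyclic} if its cohomology vanishes in all degrees
$\ell\geq1$.

\subsection{An acyclicity criterion}
Let $Y$ be a topological space. To give a $\kk$-linear subsheaf $\CG$ of the
constant sheaf $\underline E$ on $Y$ is to give subspaces $\CG_y\subseteq E$,
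$y\in Y$, such that all the sets
\[
W(e):=\{y\in Y\mid e\in\CG_y\}
\]
are open. The sections of $\CG$ are the locally constant functions $s$ with
$s(y)\in\CG_y$, and the $\CG_y$ are its stalks. If $Y$ is connected, then
$\Gamma(Y,\CG)=\bigcap_y\CG_y$.

In particular, the subsheaves of $\underline\kk$ correspond to the open sets
$W\subseteq Y$. We write $\kk_W$ for the one with stalk $\kk$ on $W$ and $0$
elsewhere. Its cohomology is always taken over $Y$.

\begin{lemma}
\label{lem:Lines}
Let $\CG\subseteq\underline E$ be a subsheaf such that only finitely many
subspaces of $E$ occur as stalks. If $\kk_{W(e)}$ is acyclic for every
$e\neq0$, then $\CG$ is acyclic.
\end{lemma}

\begin{proof}
The family $\CW:=\{W(e)\mid e\neq0\}$ is finite. It is also closed under
intersections, by a generic vector argument as in
\cite[Proposition 3.2]{AHW}. Indeed, let $V$ be the span of two nonzero
vectors $e$ and $e'$. As $\kk$ is infinite, some $0\neq e''\in V$ avoids the
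finitely many stalks that do not contain $V$. Then
\[
W(e'')=\{y\in Y\mid V\subseteq\CG_y\}=W(e)\cap W(e').
\]

Next, we show by induction on $r\geq1$ that $\kk_{W_1\cup\dots\cup W_r}$ is
acyclic for all $W_1,\dots,W_r\in\CW$. The case $r=1$ is the hypothesis. For
$r\geq2$, both $U:=W_1\cup\dots\cup W_{r-1}$ and $U\cap W_r$ are unions of
$r-1$ members of $\CW$. Thus the first two terms of the exact sequence
\[
0\to\kk_{U\cap W_r}\to\kk_U\oplus\kk_{W_r}\to\kk_{U\cup W_r}\to0
\]
are acyclic, and hence so is the third.

Finally, choose a complete flag $0=E_0\subset E_1\subset\dots\subset E$ and
filter $\CG$ by the subsheaves $\CG\cap\underline{E_i}$. The $i$-th quotient
is the image of $\CG\cap\underline{E_i}$ in
$\underline{E_i/E_{i-1}}\cong\underline\kk$, which is $\kk_{U_i}$ for
\[
U_i=\bigcup_{e\in E_i\setminus E_{i-1}}W(e).
\]
So $\CG$ is an iterated extension of acyclic sheaves.
\end{proof}

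\subsection{Sheaves on the fan}
Let $\sigma_1,\dots,\sigma_s$ be the maximal cones of $\Sigma$. A system
$G_\bullet=(G_\sigma)_{\sigma\in\Sigma}$ of vector spaces or sheaves, with
compatible maps $G_\sigma\to G_\tau$ for the faces $\tau$ of $\sigma$, has a
\v Cech complex $\gC^\bullet(G_\bullet)$. Its terms are
\[
\gC^p(G_\bullet):=\bigoplus_{i_0<\dots<i_p}
G_{\sigma_{i_0}\cap\dots\cap\sigma_{i_p}},
\]
and its differential is the usual alternating sum. Since the affine cover of
$X$ by the $U_{\sigma_i}$ computes coherent cohomology
\cite[III.4.5]{Hartshorne}, every toric sheaf satisfies
\begin{equation}
\label{eq:CechX}
\gH^\ell(X,\CE)_0\cong
\gH^\ell\big(\gC^\bullet(\Gamma(U_\bullet,\CE)_0)\big).
\end{equation}

We regard $\Sigma$ as a finite topological space whose open sets are the
subfans. It is connected, since every nonempty subfan contains the zero cone.
The faces of $\sigma$ form its smallest open neighbourhood $[\sigma]$. Hence
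$\Gamma([\sigma],\CG)=\CG_\sigma$ is an exact functor of the sheaf $\CG$, and
no sheaf has higher cohomology on $[\sigma]$. Moreover,
$[\sigma]\cap[\tau]=[\sigma\cap\tau]$. Leray's theorem on acyclic covers
\cite[Exercise III.4.11]{Hartshorne} therefore applies to the $[\sigma_i]$ and
gives
\begin{equation}
\label{eq:CechFan}
\gH^\ell(\Sigma,\CG)\cong\gH^\ell\big(\gC^\bullet(\CG_\bullet)\big)
\end{equation}
for every sheaf $\CG$ on $\Sigma$.

\section{Proof of Theorem~\ref{thm:Main}}
\label{sec:Proof}
For $\sigma\in\Sigma$ and $u\in\Delta$ put
\[
F(\sigma,u):=\{e\in E\mid u\in\innt_\Delta\nabla_\rho(e)
\text{ for all }\rho\in\sigma(1)\}.
\]
The half-space $\nabla_\rho(e)$ depends only on $d_\rho(e)$ and grows with it,
so the condition imposed by a single ray $\rho$ defines one of the subspaces
$E^i_\rho$. Hence the $F(\sigma,u)$ are subspaces of $E$, and only finitely
many distinct ones occur.

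The condition $e\in F(\sigma,u)$ is open in $u$, and it passes from $\sigma$
to its faces. We therefore obtain subsheaves of constant sheaves
\[
\CF_\sigma\text{ on }\Delta\quad\text{and}\quad\CF^u\text{ on }\Sigma,
\qquad\text{with stalks}\quad(\CF_\sigma)_u=F(\sigma,u)=(\CF^u)_\sigma.
\]
Both satisfy the finiteness assumption of Lemma~\ref{lem:Lines}.

\subsection{The sheaves $\CF_\sigma$ on the polytope}
The geometric input for this step is the observation of
\cite[Claim 3.3.2]{AP}, whose short proof we include.

\begin{proposition}
\label{prop:Polytope}
The sheaf $\CF_\sigma$ is acyclic, and
$\Gamma(\Delta,\CF_\sigma)=\Gamma(U_\sigma,\CE)_0$ as subspaces of $E$.
\end{proposition}

\begin{proof}
A vector $e$ is a global section if and only if
$\Delta\subseteq\nabla_\rho(e)$ for all $\rho\in\sigma(1)$.
By~\eqref{eq:HalfSpace} this inclusion means $d_\rho(e)\geq0$, so the second
claim is~\eqref{eq:Sections}.

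For the first claim we use Lemma~\ref{lem:Lines}. Let $e\neq0$. The complement
of $W(e)$ in $\Delta$ is
\[
Z=\bigcup_{\rho\in\sigma(1)}\overline{\Delta\setminus\nabla_\rho(e)}.
\]
If $\Delta\setminus\nabla_\rho(e)$ is nonempty, then it contains $v_\sigma$
by~\eqref{eq:Vertex}, and its closure is a polytope. Thus $Z$ is either empty
or a finite union of polytopes containing $v_\sigma$, in which case it is
contractible. On paracompact, locally contractible spaces the cohomology of a
constant sheaf is singular cohomology \cite[III.1]{Bredon}. So, with
$i\colon Z\hookrightarrow\Delta$ the inclusion, the last two terms of the
exact sequence
\[
0\to\kk_{W(e)}\to\underline\kk\to i_*\underline\kk\to0
\]
are acyclic, and the map between them is surjective on global sections. Hence
$\kk_{W(e)}$ is acyclic.
\end{proof}

\subsection{The sheaves $\CF^u$ on the fan}
This is the only step that needs the divisors $\CD^+(e)$ to be ample. Passing
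to a multiple of a divisor in order to apply Serre vanishing is a familiar
device in toric geometry, cf.~\cite{Fujino}.

\begin{proposition}
\label{prop:Fan}
The sheaf $\CF^u$ is acyclic, and $\Gamma(\Sigma,\CF^u)=\CF(\CE)_u$ as
subspaces of $E$.
\end{proposition}

\begin{proof}
The space of global sections is $\bigcap_\sigma F(\sigma,u)$, which is
$\CF(\CE)_u$ by~\eqref{eq:Stalk}.

For acyclicity we use Lemma~\ref{lem:Lines} again. Let $e\neq0$. Then
\[
W(e)=\{\sigma\in\Sigma\mid\sigma(1)\subseteq R\},\quad\text{where}\quad
R:=\{\rho\in\Sigma(1)\mid u\in\innt_\Delta\nabla_\rho(e)\}.
\]
Consider the real divisor
\[
A:=\CD^+(e)+\ddiv(u)=\sum_\rho a_\rho D_\rho,\qquad
a_\rho=d_\rho(e)-\min\langle\Delta,\rho\rangle+\langle u,\rho\rangle.
\]
By~\eqref{eq:HalfSpace}, $a_\rho>0$ implies $\rho\in R$, and $a_\rho<0$
implies $\rho\notin R$. In other words, $A$ lies in the closure of the open
orthant
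\[
Q:=\Big\{\sum_\rho b_\rho D_\rho\;\Big|\;b_\rho>0\text{ for }\rho\in R,\
b_\rho<0\text{ for }\rho\notin R\Big\}\subseteq\R^{\Sigma(1)}.
\]
Since $\CD^+(e)$ is ample, $A$ also lies in the open cone of real divisors
with positive degree on all invariant irreducible curves. This cone therefore
meets $Q$. The intersection is a nonempty open cone, so it contains an
integral divisor $B$, which is ample by the Kleiman criterion. Replacing $B$
by a large multiple, we may assume that $\CO_X(B)$ is acyclic.

As $B\in Q$, the space $\Gamma(U_\sigma,\CO_X(B))_0$ is $\kk$ if
$\sigma(1)\subseteq R$ and $0$ otherwise. These are the stalks of
$\kk_{W(e)}$. By~\eqref{eq:CechX} and~\eqref{eq:CechFan},
\[
\gH^\ell(\Sigma,\kk_{W(e)})\cong\gH^\ell\big(X,\CO_X(B)\big)_0=0
\quad\text{for }\ell\geq1.\qedhere
\]
\end{proof}

\subsection{Conclusion}
We have $\CF(\CE)\subseteq\CF_\sigma\subseteq\CF_\tau$ whenever $\tau$ is a
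face of $\sigma$. This gives a complex of sheaves on $\Delta$,
\begin{equation}
\label{eq:Resolution}
0\to\CF(\CE)\to\gC^0(\CF_\bullet)\to\gC^1(\CF_\bullet)\to\cdots.
\end{equation}
Its stalk at $u$ is the augmented \v Cech complex of $\CF^u$, which is exact
by Proposition~\ref{prop:Fan} and~\eqref{eq:CechFan}. The sheaves
$\gC^p(\CF_\bullet)$ are acyclic by Proposition~\ref{prop:Polytope}. Since
acyclic resolutions compute cohomology \cite[III.1.2A]{Hartshorne}, the same
proposition and~\eqref{eq:CechX} yield
\begin{align*}
\gH^\ell\big(\Delta,\CF(\CE)\big)
&\cong\gH^\ell\big(\gC^\bullet(\Gamma(\Delta,\CF_\bullet))\big)\\
&=\gH^\ell\big(\gC^\bullet(\Gamma(U_\bullet,\CE)_0)\big)
\cong\gH^\ell(X,\CE)_0.
\end{align*}
The two complexes in the middle have the same differential, because all maps
in both systems are inclusions of subspaces of $E$. This proves
Theorem~\ref{thm:Main}.\qed

\begin{remark}
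\label{rem:Degree}
Let $m\in M$. Replacing $\CE$ by $\CE\otimes\CO_X(\ddiv(m))=x^{-m}\CE$ and
$\Delta$ by $\Delta+m$ moves the degree $m$ to $0$. It does not change the
divisors $\CD^+(e)$, for $D_{\Delta+m}=D_\Delta-\ddiv(m)$. Hence
$\gH^\ell(X,\CE)_m$ is the cohomology of the sheaf that the same polytopes
$\nabla(e)$ cut out on $\Delta+m$, as stated in \cite[Remark 6.2]{AHW}.
\end{remark}

\begin{example}
Let $\CE=\CO_{\PP^1}(-D_1-D_{-1})$ be the canonical sheaf of $\PP^1$. For
$\Delta=[0,3]$ we get $\nabla(1)=[1,2]$, and~\eqref{eq:Resolution} reads
\[
0\to\kk_{(1,2)}\to\kk_{(1,3]}\oplus\kk_{[0,2)}\to\kk_{[0,3]}\to0.
\]
The global sections of the last two terms form the complex $0\to\kk$, so
$\gH^1(\PP^1,\CE)_0=\kk$. For $\Delta=[0,2]$, the polytope $\nabla(1)=\{1\}$
is nef but not ample. Now $\CF(\CE)=0$, and~\eqref{eq:Resolution} fails to be
exact at $u=1$. There $A=0$ and $R=\varnothing$, and the orthant $Q$ contains
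no ample divisor.
\end{example}

\section{Final remarks}
\label{sec:Final}
Two variants of Theorem~\ref{thm:Main} follow from the same argument.

\subsection{The interior of $\Delta$}
The theorem remains true if $\CF(\CE)$ is restricted to the relative interior
$\Delta^\circ$ of $\Delta$, which recovers \cite[Proposition 9.1]{AHW}. Indeed,
\eqref{eq:Resolution} stays exact on $\Delta^\circ$, so only
Proposition~\ref{prop:Polytope} has to be checked there. A closed half-space
contains $\Delta^\circ$ if and only if it contains $\Delta$, so the global
sections do not change. The nonempty sets $\Delta\setminus\nabla_\rho(e)$,
$\rho\in\sigma(1)$, are neighbourhoods of $v_\sigma$ in $\Delta$ and thus have
a common point in $\Delta^\circ$. Hence $Z\cap\Delta^\circ$ is empty or
star-shaped about that point, and the proof ends as before.

\subsection{Singular varieties}
The theorem holds on every normal projective toric variety, provided that each
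Weil divisor $\CD^+(e)$ has a positive multiple which is Cartier and ample.

Smoothness was used only in Proposition~\ref{prop:Fan}, where all $D_\rho$
were taken to be Cartier. In general we work in the real span
$L\subseteq\R^{\Sigma(1)}$ of the invariant Cartier divisors, and it suffices
to show that $A$ lies in the closure of $Q\cap L$. The divisor
$G:=D_\Delta+\ddiv(u)\in L$ has coefficients
\[
g_\rho=\langle u,\rho\rangle-\min\langle\Delta,\rho\rangle\geq0.
\]
If $a_\rho=0$, then $\rho\in R$ means that $u$ is a local minimum of $\rho$ on
$\Delta$, which by convexity is equivalent to $g_\rho=0$. Let $A_0\in L$ have
only positive coefficients; for instance, take the divisor of an ample
polytope with the origin in its interior. Then
$A-\varepsilon G+\varepsilon^2A_0\in Q\cap L$ for all small $\varepsilon>0$,
as required.

\end{document}
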